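\documentclass[a4paper,12pt]{article}
\usepackage{amssymb, amsmath}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Rem}[The]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\bar\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\begin{center}
{\Large\bf A Direct Proof of the Numerical Characterisations of sGG Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent {\small {\bf Abstract.} A compact complex manifold is called sGG if all its Gauduchon metrics are strongly Gauduchon. Popovici and Ugarte showed that this is the equality case in each of the inequalities $h^{0,\,1}_{BC}\leq h^{0,\,1}_{\db}$ and $b_1\leq 2h^{0,\,1}_{\db}$. We derive both characterisations from one pointwise observation: a non-zero real $(1,\,1)$-form $\theta$ that is trace-free for a metric $\omega$ has positive trace for the metric $\omega-\varepsilon\theta$. The proof needs neither Aeppli cohomology, nor Poincar\'e duality, nor roots of positive $(n-1,\,n-1)$-forms. It also computes the gap in each inequality.}

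\vspace{1ex}

\noindent Mathematics subject classification (2020): 53C55, 32C35, 32J27.

\section{Introduction}

On a compact K\"ahler manifold, the first Betti number is twice the Hodge number $h^{0,\,1}_{\db}$. Popovici and Ugarte discovered in [PU18] that on an arbitrary compact complex manifold this identity expresses a property of the Gauduchon metrics. Their results on deformations, modifications and nilmanifolds rest on this link between metrics and cohomology. The purpose of this note is to establish it by a simpler argument.

\vspace{2ex}

\noindent {\it Reminder of the setting}

\vspace{2ex}

We fix a connected compact complex manifold $X$ with $\dim_\C X=n$. All forms and functions are $C^\infty$. A Hermitian metric $\gamma$, viewed as a positive definite $(1,\,1)$-form, is {\bf Gauduchon} ([Gau77]) if $\partial\gamma^{n-1}$ is $\db$-closed, and {\bf strongly Gauduchon (sG)} ([Pop13]) if $\partial\gamma^{n-1}$ is $\db$-exact. Put
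$$W_X:=\{[\partial\gamma^{n-1}]_{\db}\,\mid\,\gamma \mbox{ is a Gauduchon metric on } X\}\subset H^{n,\,n-1}_{\db}(X,\,\C).$$
One calls $X$ an {\bf sGG manifold} ([Pop15], [PU18]) if every Gauduchon metric is sG, that is, if $W_X=\{0\}$. In the language of [PU18], this says that the sG cone is the whole Gauduchon cone.

The {\bf Bott-Chern cohomology} of $X$ is $(\ker\partial\cap\ker\db)/\im\partial\db$. In particular, $H^{0,\,1}_{BC}(X,\,\C)$ is just the space of $d$-closed $(0,\,1)$-forms. We write $h^{0,\,1}_{BC}$, $h^{0,\,1}_{\db}$ and $b_1$ for the Bott-Chern, Hodge and Betti numbers.

\vspace{2ex}

\noindent {\it The theorem and the method}

\vspace{2ex}

\begin{The}\label{The:PU} {\rm ([PU18, Theorems 1.4 and 1.6])} The inequalities $h^{0,\,1}_{BC}\leq h^{0,\,1}_{\db}$ and $b_1\leq 2h^{0,\,1}_{\db}$ always hold, and
$$X \mbox{ is an sGG manifold}\iff h^{0,\,1}_{BC}=h^{0,\,1}_{\db}\iff b_1=2h^{0,\,1}_{\db}.$$
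\end{The}

We obtain it from the identities
\begin{equation}\label{eqn:gaps}
h^{0,\,1}_{\db}-h^{0,\,1}_{BC}=\dim_\C\operatorname{span}_\C W_X, \hspace{4ex} 2h^{0,\,1}_{\db}-b_1=\dim_\R\operatorname{span}_\R W_X.
\end{equation}
Besides Stokes' formula and the maximum principle, we use two classical results, both of which also underlie [PU18].

\vspace{1ex}

\noindent {\bf Gauduchon's theorem} ([Gau77]). {\it $(a)$ Every Hermitian metric on $X$ becomes Gauduchon after multiplication by a suitable positive function.

$(b)$ If $\omega$ is Gauduchon, every real $(n,\,n)$-form with zero integral equals $i\partial\db f\wedge\omega^{n-1}$ for some real function $f$.}

\vspace{1ex}

\noindent Part $(b)$ comes from the index computation with which the proof of $(a)$ begins. The scalar operator $Lf:=(i\partial\db f\wedge\omega^{n-1})/\omega^n$ has the symbol of a Laplacian, hence index zero, and its kernel is $\R$ by the maximum principle. Its image is thus a hyperplane, which by Stokes is $\{g\mid\int_Xg\,\omega^n=0\}$.

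\vspace{1ex}

\noindent {\bf Serre duality} ([Ser55]). {\it The spaces $H^{0,\,1}_{\db}(X,\,\C)$ and $H^{n,\,n-1}_{\db}(X,\,\C)$ are finite-dimensional and the pairing $\langle[v]_{\db},\,[\Gamma]_{\db}\rangle:=\int_Xv\wedge\Gamma$ between them is non-degenerate.}

\vspace{1ex}

The proof in [PU18] starts in degrees $2n-2$ and $2n-1$. The openness of the Gauduchon cone, a consequence of Michelsohn's extraction of $(n-1)$-st roots ([Mic82]), turns the sGG condition into the vanishing of a linear map on Aeppli cohomology. Two separate arguments then carry this down to degree $1$. One combines Serre duality with Poincar\'e duality. The other combines it with the duality between the Bott-Chern and Aeppli cohomologies, obtained in [Sch07] from fourth-order Laplacians.

Here we work directly with $1$-forms. We correct a $\db$-closed $(0,\,1)$-form by solving the scalar equation in $(b)$, and we see that the result is $d$-closed by perturbing the metric. This is Lemma \ref{Lem:key}. Both identities (\ref{eqn:gaps}) follow in section \ref{section:numbers}, which completes the proof of Theorem \ref{The:PU}. Section \ref{section:maps} recovers the formulations by canonical maps given in [PU18, Theorems 2.1 and 3.1].

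\vspace{2ex}

\noindent {\it Relation to other work}

\vspace{2ex}

Our model is the classical argument for surfaces, as presented in [Tel06, Lemma 2.3]. There, a $d$-exact $(1,\,1)$-form of degree zero is made trace-free by $(b)$, and it then vanishes because it is exact and anti-self-dual. This last step is special to $n=2$, and the perturbation $\omega-\varepsilon\theta$ is what we put in its place. The comparison of $H^1_{DR}(X,\,\R)$ with $H^{0,\,1}_{\db}(X,\,\C)$ is the standard one, found in the same lemma.

For $d$-closed forms, the statement of Lemma \ref{Lem:key} is known. It follows from the openness and the duality recalled above, and Yang [Yan19, \S 3] deduces it from Michelsohn's roots and Lamari's Hahn-Banach criterion. Testing the sG property of a single metric against $H^{0,\,1}_{\db}(X,\,\C)$ appears in [FTT22, Theorem 3.7]. The identities (\ref{eqn:gaps}) could also be extracted from the arguments of [PU18], so our contribution lies in the proof. An extension of the Betti number criterion to the higher pages of the Fr\"olicher spectral sequence, which we do not consider, is given in [PU26].

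\section{Gauduchon metrics and $\partial\db$-exact $(1,\,1)$-forms}\label{section:key}

The following lemma is the only place where positivity is used.

\begin{Lem}\label{Lem:key} A $(1,\,1)$-form $\theta$ on $X$ satisfies
$$\int_X\theta\wedge\gamma^{n-1}=0 \hspace{3ex}\mbox{for every Gauduchon metric }\gamma$$
if and only if $\theta=i\partial\db f$ for some function $f$. If $\theta$ is real, $f$ can be taken real.
\end{Lem}

\noindent {\it Proof.} The ``if'' part is Stokes' formula. For the converse, we may assume that $\theta$ is real, since its real and imaginary parts inherit the hypothesis.

Fix a Gauduchon metric $\omega$. By $(b)$, after subtracting from $\theta$ a form $i\partial\db f$ with $f$ real, we may assume that $\theta\wedge\omega^{n-1}=0$. Thus the eigenvalues $\lambda_1,\dots,\lambda_n$ of $\theta$ with respect to $\omega$ add up to zero at every point. We show that $\theta=0$.

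Choose $\varepsilon>0$ such that $\omega-\varepsilon\theta>0$. By $(a)$, there is a function $\rho>0$ for which $\gamma:=\rho\,(\omega-\varepsilon\theta)$ is Gauduchon. The eigenvalues of $\theta$ with respect to $\gamma$ are $\rho^{-1}\lambda_j/(1-\varepsilon\lambda_j)$, so
\begin{equation}\label{eqn:trace}
n\rho\,\frac{\theta\wedge\gamma^{n-1}}{\gamma^n}=\sum_{j=1}^n\frac{\lambda_j}{1-\varepsilon\lambda_j}=\sum_{j=1}^n\bigg(\frac{\lambda_j}{1-\varepsilon\lambda_j}-\lambda_j\bigg)=\sum_{j=1}^n\frac{\varepsilon\lambda_j^2}{1-\varepsilon\lambda_j}\geq 0.
\end{equation}
Since $\int_X\theta\wedge\gamma^{n-1}=0$, all the $\lambda_j$ vanish everywhere. \hfill $\Box$

\section{Bott-Chern, Betti and Hodge numbers}\label{section:numbers}

We now sharpen Theorem \ref{The:PU} by identifying two subspaces of $H^{0,\,1}_{\db}(X,\,\C)$ with the complex and the real annihilators of $W_X$.

\begin{The}\label{The:annihilators} $(i)$\, The $\C$-linear map
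$$S^\star:H^{0,\,1}_{BC}(X,\,\C)\longrightarrow H^{0,\,1}_{\db}(X,\,\C),\hspace{3ex} [u]_{BC}\mapsto[u]_{\db},$$
is {\bf injective}, and its image is the annihilator of $W_X$ for $\langle\cdot\,,\cdot\rangle$.

\vspace{1ex}

\noindent $(ii)$\, The $\R$-linear map
$$R:H^1_{DR}(X,\,\R)\longrightarrow H^{0,\,1}_{\db}(X,\,\C),\hspace{3ex} \{\alpha\}_{DR}\mapsto[\alpha^{0,\,1}]_{\db},$$
is {\bf injective}, and its image is the annihilator of $W_X$ for $\re\langle\cdot\,,\cdot\rangle$.
\end{The}

\noindent {\it Proof.} Let $v$ be a $\db$-closed $(0,\,1)$-form. For every $(n-1,\,n-1)$-form $\Omega$, and in particular for $\Omega=\gamma^{n-1}$, Stokes' formula gives
\begin{equation}\label{eqn:Stokes}
\int_Xv\wedge\partial\Omega=\int_X\partial v\wedge\Omega.
\end{equation}

$(i)$\, If $u=\db f$ is $d$-closed, then $\partial\db f=0$, so $f$ is constant and $u=0$. Hence $S^\star$ is injective.

By (\ref{eqn:Stokes}) and Lemma \ref{Lem:key}, the class $[v]_{\db}$ annihilates $W_X$ if and only if $\partial v=i\partial\db f$ for some $f$. This equation says that the representative $v-i\db f$ of $[v]_{\db}$ is $d$-closed, so it is solvable if and only if $[v]_{\db}\in\im S^\star$.

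\vspace{1ex}

$(ii)$\, Let $\alpha$ be a real closed $1$-form with $\alpha^{0,\,1}=\db f$. Then $\alpha=\db f+\partial\bar f$ and $0=d\alpha=\partial\db(f-\bar f)$. So $f-\bar f$ is constant and $\alpha=d(\re f)$. Hence $R$ is injective.

Consider the real $(1,\,1)$-form $\theta_v:=d(v+\bar v)=\partial v+\overline{\partial v}$. By (\ref{eqn:Stokes}),
\begin{equation}\label{eqn:real}
2\re\langle[v]_{\db},\,[\partial\gamma^{n-1}]_{\db}\rangle=\int_X\theta_v\wedge\gamma^{n-1}
\end{equation}
for every Gauduchon metric $\gamma$. If $v=\alpha^{0,\,1}$ with $\alpha$ real and closed, then $\theta_v=d\alpha=0$, so (\ref{eqn:real}) vanishes. Conversely, if (\ref{eqn:real}) vanishes for all $\gamma$, Lemma \ref{Lem:key} gives $\theta_v=2i\partial\db f$ with $f$ real. Then $w:=v-i\db f$ satisfies
$$d(w+\bar w)=\theta_v-2i\partial\db f=0,$$
and $[v]_{\db}=R(\{w+\bar w\}_{DR})$. \hfill $\Box$

\vspace{2ex}

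\noindent {\it Proof of Theorem \ref{The:PU}.} The Serre pairing is non-degenerate over $\C$, so its real part is non-degenerate over $\R$. For either pairing, the codimension of the annihilator of $W_X$ is therefore the dimension of the span of $W_X$. Thus Theorem \ref{The:annihilators} gives (\ref{eqn:gaps}). Each right-hand side in (\ref{eqn:gaps}) is non-negative, and is zero exactly when $W_X=\{0\}$. \hfill $\Box$

\begin{Rem}{\rm The proof shows where to find Gauduchon metrics that are not sG. Suppose that $X$ carries an sG metric $\omega$ but is not sGG, and pick $[v]_{\db}\notin\im R$. By (\ref{eqn:real}) and $(b)$, we can choose $v$ in its class so that $\theta_v\wedge\omega^{n-1}=0$, and necessarily $\theta_v\neq 0$. By (\ref{eqn:trace}) and (\ref{eqn:real}), whenever $\varepsilon>0$ and $\omega-\varepsilon\theta_v>0$, the Gauduchon metrics conformal to $\omega-\varepsilon\theta_v$ are not sG.}
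\end{Rem}

\section{The canonical maps $S$, $T$ and $F$}\label{section:maps}

It remains to translate Theorem \ref{The:annihilators} into the terms of [PU18, Theorems 2.1 and 3.1]. Those statements involve the Aeppli cohomology $H_A=\ker\partial\db/(\im\partial+\im\db)$ and, besides $S^\star$, the following maps. We omit $(X,\,\C)$ from the notation.
$$\begin{array}{ll}
T:H^{n-1,\,n-1}_A\to H^{n,\,n-1}_{\db}, & [\Omega]_A\mapsto[\partial\Omega]_{\db},\\[1ex]
T^\star:H^{0,\,1}_{\db}\to H^{1,\,1}_{BC}, & [v]_{\db}\mapsto[\partial v]_{BC},\\[1ex]
S:H^{n,\,n-1}_{\db}\to H^{n,\,n-1}_A, & [\Gamma]_{\db}\mapsto[\Gamma]_A,\\[1ex]
F:H^1_{DR}\to H^{0,\,1}_{\db}\oplus\overline{H^{0,\,1}_{\db}}, & \{\alpha\}_{DR}\mapsto\big([\alpha^{0,\,1}]_{\db},\,\overline{[\overline{\alpha^{1,\,0}}]_{\db}}\big),\\[1ex]
F^\star:H^{n,\,n-1}_{\db}\oplus\overline{H^{n,\,n-1}_{\db}}\to H^{2n-1}_{DR}, & \big([\beta]_{\db},\,\overline{[\eta]_{\db}}\big)\mapsto\{\beta+\bar\eta\}_{DR}.
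\end{array}$$
They are well defined, as one sees by separating bidegrees and using that $\partial\db=-\db\partial$ and that $d=\db$ on $(n,\,q)$-forms.

\begin{Cor} $(i)$\, The maps $S^\star$, $T^\star$, $F^\star$ are the transposes of $S$, $T$, $F$ for the pairings given by integration. The map $F$ is injective, $F^\star$ is surjective, and the following sequences are exact:
$$H^{n-1,\,n-1}_A\stackrel{T}{\longrightarrow}H^{n,\,n-1}_{\db}\stackrel{S}{\longrightarrow}H^{n,\,n-1}_A\longrightarrow 0,$$
$$0\longrightarrow H^{0,\,1}_{BC}\stackrel{S^\star}{\longrightarrow}H^{0,\,1}_{\db}\stackrel{T^\star}{\longrightarrow}H^{1,\,1}_{BC}.$$

\noindent $(ii)$\, The sGG property is equivalent to the vanishing of either of $T$, $T^\star$, and to the bijectivity of any one of $S$, $S^\star$, $F$, $F^\star$.
\end{Cor}

\noindent {\it Proof.} $(i)$\, The transposition is clear for $S$ and is (\ref{eqn:Stokes}) for $T$. For $F$ it is the identity
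$$\int_X\alpha\wedge(\beta+\bar\eta)=\int_X\alpha^{0,\,1}\wedge\beta+\overline{\int_X\overline{\alpha^{1,\,0}}\wedge\eta}.$$
For a complex vector space $H$, the rule $a\otimes 1\mapsto(a,\,\bar a)$ identifies $H\otimes_\R\C$ with $H\oplus\overline H$. This makes $F$ the complexification of $R$, so $F$ is injective. Its transpose $F^\star$ under the Serre and Poincar\'e dualities is then surjective. (Poincar\'e duality serves only for the assertions about $F^\star$.)

The second sequence is exact because $S^\star$ is injective and $\partial v=\partial\db f$ means that $v-\db f$ is $d$-closed. In the first one, $S\circ T=0$, and if $\Gamma=\partial\Omega+\db\Lambda$ is $\db$-closed, then $\partial\db\Omega=0$ and $[\Gamma]_{\db}=T([\Omega]_A)$.

To see that $S$ is onto, note that the adjoint $g\mapsto i\partial\db(g\,\omega^{n-1})/\omega^n$ of the elliptic operator $L$ has image $(\ker L)^\perp$, the functions of mean zero. For any $(n,\,n-1)$-form $\Gamma$, the form $\db\Gamma=d\Gamma$ has zero integral, so it equals $\partial\db(g\,\omega^{n-1})$ for some complex function $g$. Then $\Gamma+\partial(g\,\omega^{n-1})$ is a $\db$-closed representative of $[\Gamma]_A$.

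\vspace{1ex}

$(ii)$\, By $(i)$ and Theorem \ref{The:PU}, each of $S^\star$, $F$, $F^\star$ is bijective exactly when $X$ is sGG. If $T=0$, then $X$ is sGG since $W_X\subset\im T$. If $X$ is sGG, every class in $H^{0,\,1}_{\db}$ has a $d$-closed representative, so $T=0$ by (\ref{eqn:Stokes}) and Serre duality. The assertions about $S$ and $T^\star$ now follow from the exact sequences. \hfill $\Box$

\vspace{3ex}

\noindent {\bf References}

\vspace{2ex}

\noindent [FTT22]\, A. Fino, N. Tardini, A. Tomassini --- {\it An Integral Condition Involving $\db$-Harmonic $(0,1)$-Forms} --- arXiv e-print 2204.02157.

\vspace{1ex}

\noindent [Gau77]\, P. Gauduchon --- {\it Le th\'eor\`eme de l'excentricit\'e nulle} --- C. R. Acad. Sci. Paris, S\'er. A {\bf 285} (1977), 387-390.

\vspace{1ex}

\noindent [Mic82]\, M. L. Michelsohn --- {\it On the Existence of Special Metrics in Complex Geometry} --- Acta Math. {\bf 149} (1982), 261-295.

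\vspace{1ex}

\noindent [Pop13]\, D. Popovici --- {\it Deformation Limits of Projective Manifolds: Hodge Numbers and Strongly Gauduchon Metrics} --- Invent. Math. {\bf 194} (2013), 515-534.

\vspace{1ex}

\noindent [Pop15]\, D. Popovici --- {\it Aeppli Cohomology Classes Associated with Gauduchon Metrics on Compact Complex Manifolds} --- Bull. Soc. Math. France {\bf 143} (2015), 763-800.

\vspace{1ex}

\noindent [PU18]\, D. Popovici, L. Ugarte --- {\it Compact Complex Manifolds with Small Gauduchon Cone} --- Proc. London Math. Soc. {\bf 116} (2018), 1161-1186; arXiv e-print 1407.5070.

\vspace{1ex}

\noindent [PU26]\, D. Popovici, L. Ugarte --- {\it Higher-Page Jacobian and Albanese Tori} --- arXiv e-print 2610.02109.

\vspace{1ex}

\noindent [Sch07]\, M. Schweitzer --- {\it Autour de la cohomologie de Bott-Chern} --- arXiv e-print 0709.3528.

\vspace{1ex}

\noindent [Ser55]\, J.-P. Serre --- {\it Un th\'eor\`eme de dualit\'e} --- Comment. Math. Helv. {\bf 29} (1955), 9-26.

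\vspace{1ex}

\noindent [Tel06]\, A. Teleman --- {\it The Pseudo-effective Cone of a Non-K\"ahlerian Surface and Applications} --- Math. Ann. {\bf 335} (2006), 965-989; arXiv e-print 0704.2948.

\vspace{1ex}

\noindent [Yan19]\, X. Yang --- {\it Scalar Curvature on Compact Complex Manifolds} --- Trans. Amer. Math. Soc. {\bf 371} (2019), 2073-2087; arXiv e-print 1705.02672.

\end{document}
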